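\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,enumerate}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bM}{{\mathbb M}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\bZ}{{\mathbb Z}}
\DeclareMathOperator{\Span}{span}

\begin{document}

\title{Selflessness of reduced free products via Schur complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hayes, Kunnawalkam Elayavalli and Robert on selflessness of reduced free products, and in particular of the free semicircular $C^*$-algebras. Neither rapid decay nor separability is assumed. The required norm estimate is reduced to the positivity of a sum with one term from each free factor, and this is settled by taking Schur complements. Apart from the construction of the reduced free product, the proof uses only textbook facts, the deepest being Arveson's extension theorem.
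\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context and motivation}

Strict comparison is the $C^*$-algebraic counterpart of the fact that the trace of a II$_1$ factor determines the order of its projections. For non-nuclear algebras, the principal way of establishing it is Robert's notion of \emph{selflessness} \cite{Ro}. This asks that the diagonal embedding of $A$ into its norm ultrapower extend to a nontrivial reduced free product $A*C$. It is often easy to find a copy of $C$ in the ultrapower that is free from $A$. The difficulty is to show that the two algebras generate the \emph{reduced} free product, because the state on the ultrapower is not faithful.

Amrutam, Gao, Kunnawalkam Elayavalli and Patchell \cite{AGKP} overcame this difficulty for many groups by means of rapid decay. Hayes, Kunnawalkam Elayavalli and Robert \cite{HKR} extended the method to free products of $C^*$-algebras. Their proof develops a theory of rapid decay for filtrations, and it draws on the Ricard--Xu Khintchine inequality, Popa's free independence theorem, and a lifting theorem of Kirchberg and R{\o}rdam. Ozawa \cite{Oz} then showed that the universal property of Toeplitz--Pimsner algebras can take the place of rapid decay. His approach was applied to free products in \cite{FKOP,HKPR,GKPT}.

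The shortest route to the main theorem of \cite{HKR} that we know of, and the work closest to ours, is that of Klisse and Pagliero \cite[Theorems A, B, D and Corollary E]{KP}. They characterize selflessness by compression relations for two complementary projections, and they remove the rapid decay hypothesis. Their norm estimate comes from a universal property due to Hasegawa \cite[Corollary 4.2.7]{Ha}, which is proved by identifying a noncommutative analogue of the Bass--Serre crossed product with a Cuntz--Pimsner algebra. To recover the theorem of \cite{HKR} they also invoke Thiel's theorem on Haar unitaries \cite{Th}. The purpose of this article is to prove the theorem directly, norm estimate included.

\subsection{Main results}

The motivating case is \cite[Theorem A]{HKR}.

\begin{introthm}\label{thmA}
For $n\geq 2$, the $C^*$-algebra $\mathcal S_n$ of a free semicircular system with $n$ generators is selfless, and hence has strict comparison.
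\end{introthm}

It is an instance of the following general theorem, whose proof is our main goal.

\begin{introthm}\label{thmB}
Let $(A_1,\rho_1)$ and $(A_2,\tau)$ be $C^*$-probability spaces with faithful GNS representations, where $A_1\neq\bC$ and $\tau$ is a trace. Let $M$ be the von Neumann algebra generated by $A_2$ in its GNS representation. If $M$ is diffuse, then $A_1*A_2$ is selfless. This applies in particular when
\begin{itemize}
\item $M$ is a $\mathrm{II}_1$ factor, or
\item $M$ has diffuse central sequence algebra.
\end{itemize}
\end{introthm}

The main theorem \cite[Theorem C]{HKR} consists of the two listed cases, under the further assumptions that $A_2$ is separable and that both algebras have filtrations with rapid decay. It is contained in Theorem \ref{thmB} (see Remark \ref{rem:RD}). The statement of Theorem \ref{thmB} also follows from \cite{KP,Th}, so our contribution is the proof. Section \ref{sec:avitzour}, which is not needed for Theorems \ref{thmA} and \ref{thmB}, applies the same method under Avitzour's condition.

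\subsection{Roadmap of the proofs}

As in \cite{HKR}, we map $A_1*A_2*A_1$ into the ultrapower of $A_1*A_2$ by fixing the first two factors and conjugating the third by a weakly null sequence of unitaries $v=(v_k)_k$ from $A_2$. The existence of this map comes from a ping-pong theorem. We write $q^\perp=1-q$.

\begin{introthm}\label{thmC}
Let $(B,\rho)=(B_1,\rho_1)*\cdots*(B_m,\rho_m)$ be a reduced free product, and let $\pi_i\colon B_i\to D$ be unital $*$-homomorphisms into a unital $C^*$-algebra. Suppose that $q_1,\dots,q_m\in D$ are pairwise orthogonal projections such that
\begin{equation}\label{eq:pp}
q_i^\perp\pi_i(b)q_i^\perp=\rho_i(b)q_i^\perp\qquad\text{for all $i$ and all $b\in B_i$.}
\end{equation}
\begin{enumerate}[(i)]
\item There is a $*$-homomorphism $\pi\colon B\to D$ extending every $\pi_i$.
\item Suppose that $\varphi$ is a state on $D$ and that, for one index $j$,
\[
\varphi(\pi_j(b))=\rho_j(b)\quad\text{and}\quad\varphi\big(\pi_j(b)^*q_j^\perp\pi_j(b)\big)=0\qquad\text{for all }b\in B_j.
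\]
Then $\varphi\circ\pi=\rho$ and $\pi$ is injective.
\end{enumerate}
\end{introthm}

For two complementary projections, (i) is the scalar case of what \cite{KP} takes from \cite{Ha}, and the hypothesis of (ii) appears in \cite[Theorem B]{KP}. Related universal algebras for graph products are studied in \cite{Kl}. Our argument is simpler than the earlier ones in two places.

\subsection*{The norm estimate}
By Arveson's theorem, it suffices for (i) to show that positivity is preserved for matrices over the \emph{linear span} $B_1+\dots+B_m$. Schur complements express any positive invertible matrix of this kind as $d+\sum_i(c_i-d)$, where $d$ is a positive scalar matrix and $c_i$ is a matrix over $B_i$ with $\pi_i(c_i)\geq d\otimes q_i^\perp$. Adding these inequalities finishes the proof. No Khintchine inequality, Hilbert module or Pimsner algebra is involved.

The ingredients have a history. The reduction to linear expressions is Pisier's linearization trick \cite{Pi}. The decomposition is a form of the subordination identity of Biane and Voiculescu \cite{Bi,Vo}, and its use as a certificate of positivity is in the spirit of Lehner's norm formulas \cite{Le}. We prove what we need in Section \ref{sec:pingpong}.

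\subsection*{The choice of projections}
A criterion with two projections requires a compression relation for every element of $A_1*A_2$. With three projections, the relations involve only single letters. Let $p$ be the projection onto the words that begin in $A_1$. In Section \ref{sec:diffuse} we take
\[
q_1=p,\qquad q_2=1-p-vpv^*,\qquad q_3=vpv^*,
\]
and \eqref{eq:pp} follows in a few lines from the definition of the free product. There is no need to study how conjugation by $v_k$ acts on words.

\section{Preliminaries}

\subsection{Notation for free products}

A \emph{$C^*$-probability space} is a unital $C^*$-algebra with a state. Except for ultrapowers, we always assume that the GNS representation is faithful.

\begin{rem}\label{rem:RD}
This assumption holds in the setting of \cite[Theorem C]{HKR}, by the following argument from that paper. Rapid decay provides self-adjoint subspaces $V_n$ with dense union such that $V_nV_k\subseteq V_{n+k}$ and $\|a\|\leq C(n+1)^\alpha\rho(a^*a)^{1/2}$ on $V_n$. If $\pi_\rho$ is the GNS representation and $a\in V_n$, then
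\[
\|a\|^{2r}=\|(a^*a)^r\|\leq C(2nr+1)^\alpha\|\pi_\rho(a)\|^{2r}.
\]
Taking $2r$-th roots and letting $r\to\infty$ shows that $\pi_\rho$ is isometric.
\end{rem}

We recall the construction of $(B,\rho)=(B_1,\rho_1)*\cdots*(B_m,\rho_m)$ from \cite[Chapter 1]{VDN}. Write the GNS space of $\rho_i$ as $H_i=\bC\Omega\oplus H_i^\circ$, where $\Omega$ is the cyclic vector, and set
\[
H=\bC\Omega\oplus\bigoplus_{\ell\geq1}\ \bigoplus_{i_1\neq i_2,\dots,i_{\ell-1}\neq i_\ell}H_{i_1}^\circ\otimes\cdots\otimes H_{i_\ell}^\circ.
\]
Let $L_i$ be the sum of the summands with $i_1=i$, and let $R_i$ be the sum of those with $i_\ell=i$. Concatenation, with $\Omega$ as the empty word, gives identifications
\[
H=H_i\otimes L_i^\perp\qquad\text{and}\qquad H=R_i^\perp\otimes H_i=H_i\oplus\bigoplus_{j\neq i}(R_j\otimes H_i).
\]
An element $b\in B_i$ acts as $b\otimes 1$ in the first of these. The $C^*$-algebra $B$ is generated by these operators, and $\rho$ is the vector state of the cyclic vector $\Omega$.

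We use two consequences of the definition. First, if $P_i$ is the projection onto $L_i$, then
\begin{equation}\label{eq:left}
P_i^\perp bP_i^\perp=\rho_i(b)P_i^\perp\qquad(b\in B_i).
\end{equation}
Second, an element $b\in B_1+\dots+B_m$ can only create, alter or delete the first letter of a word. Hence
\begin{equation}\label{eq:right}
b\eta\in\bC\Omega\oplus R_j\quad\text{and}\quad b(\eta\otimes\zeta)=(b\eta)\otimes\zeta\qquad(\eta\in R_j,\ \zeta\in H_i,\ i\neq j).
\end{equation}

An \emph{alternating centered word} is a product $b_1\cdots b_\ell$ with $\ell\geq1$, $b_r\in\ker\rho_{i_r}$ and $i_r\neq i_{r+1}$. These words span a dense subspace of $\ker\rho$. The reduced free product is associative.

\subsection{Selfless $C^*$-algebras}

Fix a free ultrafilter $\omega$ on $\bN$. We write $A^\omega$ for the norm ultrapower of $A$, identify $A$ with its diagonal copy, and set $\rho^\omega((a_k)_k)=\lim_{k\to\omega}\rho(a_k)$. A $C^*$-probability space $(A,\rho)$ is \emph{selfless} if, for some $C^*$-probability space $(C,\kappa)$ with $C\neq\bC$, there is a state-preserving embedding of $(A,\rho)*(C,\kappa)$ into an ultrapower of $(A,\rho)$ that is the identity on $A$ \cite{Ro,HKR}. Any ultrafilter is allowed in the definition, but $\omega$ will suffice here. Selfless algebras are simple, and in the tracial case they have strict comparison \cite[Theorem 3.1]{Ro}.

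\subsection{Standard facts}

We write $x>0$ when $x$ is positive and invertible.

\begin{itemize}
\item (Schur complement) If $x=\left(\begin{smallmatrix}e&t^*\\ t&y\end{smallmatrix}\right)>0$ on a direct sum of two Hilbert spaces, then $y>0$ and $e-t^*y^{-1}t>0$. The upper left corner of $x^{-1}$ is $(e-t^*y^{-1}t)^{-1}$.
\item (Arveson \cite[Theorem 7.5]{Pa}) A unital completely positive map from an operator system $S\subseteq B$ into $\mathbb B(K)$ has a unital completely positive extension to the $C^*$-algebra $B$.
\item (Multiplicative domain \cite[Theorem 3.18]{Pa}) Let $\pi$ be a unital completely positive map on $B$. The elements $b$ with $\pi(b^*b)=\pi(b)^*\pi(b)$ and $\pi(bb^*)=\pi(b)\pi(b)^*$ form a $C^*$-subalgebra, on which $\pi$ is a $*$-homomorphism.
\end{itemize}

\section{Ping-pong for reduced free products}\label{sec:pingpong}

In this section we prove Theorem \ref{thmC}. Let $S=B_1+\dots+B_m\subseteq B$. Each $x\in S$ has the form $\lambda+x_1+\dots+x_m$ with $\lambda\in\bC$ and $x_i\in\ker\rho_i$. Since $H_i\subseteq L_k^\perp$ for $k\neq i$, equation \eqref{eq:left} shows that
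\begin{equation}\label{eq:corner}
\text{the compression of $x$ to $H_i$ is $\lambda+x_i$.}
\end{equation}
As $B_i$ acts faithfully on $H_i$, the terms $\lambda$ and $x_i$ are determined by $x$. We apply linear maps to matrices entrywise, and regard $\bM_n=\bM_n(\bC)$ as a subalgebra of $\bM_n(B_i)$.

\begin{lem}\label{lem:schur}
Let $x\in\bM_n(S)$ with $x>0$. Then there are $0<d\in\bM_n$ and $0<c_i\in\bM_n(B_i)$ such that
\[
x=d+\sum_{i=1}^m(c_i-d)\qquad\text{and}\qquad\rho_i(c_i^{-1})=d^{-1}\quad\text{for all }i.
\]
\end{lem}

\begin{proof}
Write $x=\lambda+x_1+\dots+x_m$ with $\lambda\in\bM_n$ and $x_i\in\bM_n(\ker\rho_i)$. This operator acts on $\bC^n\otimes H$, and we omit the factor $\bC^n$ when naming subspaces. By the first half of \eqref{eq:right}, its block matrix with respect to $H=\bC\Omega\oplus\bigoplus_jR_j$ has the form
\[
x=\begin{pmatrix}\lambda&(t_j^*)_j\\ (t_j)_j&\bigoplus_jy_j\end{pmatrix},
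\]
where $y_j>0$. Set $s_j=t_j^*y_j^{-1}t_j\in\bM_n$. The Schur complement
\[
d=\lambda-\sum_js_j
\]
satisfies $d>0$, and $d^{-1}$ is the compression of $x^{-1}$ to $\bC\Omega$.

Now fix $i$ and use the decomposition $H=H_i\oplus\bigoplus_{j\neq i}(R_j\otimes H_i)$. By \eqref{eq:right}, \eqref{eq:corner} and self-adjointness, the same blocks appear again:
\[
x=\begin{pmatrix}\lambda+x_i&(t_j^*\otimes1)_{j\neq i}\\ (t_j\otimes1)_{j\neq i}&\bigoplus_{j\neq i}y_j\otimes1\end{pmatrix}.
\]
This time the Schur complement is
\[
c_i=\lambda+x_i-\sum_{j\neq i}s_j=d+x_i+s_i\in\bM_n(B_i).
\]
Thus $c_i>0$ on $H_i$, and hence in $\bM_n(B_i)$, and $c_i^{-1}$ is the compression of $x^{-1}$ to $H_i$. Compressing further to $\bC\Omega$ gives $\rho_i(c_i^{-1})=d^{-1}$. Finally, $d+\sum_i(c_i-d)=d+\sum_i(x_i+s_i)=x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
(i): By the uniqueness noted after \eqref{eq:corner}, the maps $\pi_i$ combine to a unital linear map $\pi\colon S\to D$. Let $0<x\in\bM_n(S)$, and take $d$ and $c_i$ from Lemma \ref{lem:schur}. Put $z_i=\pi_i(c_i)^{-1/2}(d^{1/2}\otimes q_i^\perp)$. By \eqref{eq:pp},
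\[
z_i^*z_i=d^{1/2}\rho_i(c_i^{-1})d^{1/2}\otimes q_i^\perp=1\otimes q_i^\perp.
\]
Hence $z_iz_i^*\leq1$, which says that $\pi_i(c_i)\geq d\otimes q_i^\perp$. Therefore
\[
\pi(x)=d\otimes1+\sum_i\big(\pi_i(c_i)-d\otimes1\big)\geq d\otimes\Big(1-\sum_iq_i\Big)\geq0.
\]
For $x\geq0$, apply this to $x+\varepsilon1$ and let $\varepsilon\to0$. We conclude that $\pi$ is completely positive.

Represent $D$ faithfully and unitally on a Hilbert space $K$. By Arveson's theorem, $\pi$ extends to a unital completely positive map $B\to\mathbb B(K)$. Its multiplicative domain contains each $B_i$, and so equals $B$. The extension is thus a $*$-homomorphism. Its range is generated by the algebras $\pi_i(B_i)$ and lies in $D$.

(ii): If $c\in\ker\rho_i$ and $k\neq i$, then $q_k\leq q_i^\perp$, so \eqref{eq:pp} gives $\pi(c)q_k=q_i\pi(c)q_k$. Let $a$ be an alternating centered word whose first and last letters have indices different from $j$. Applying the last identity to the letters of $a$ from right to left gives $q_j\pi(a)q_j=0$.

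Every alternating centered word is either a single letter from $B_j$, on which $\varphi\circ\pi$ vanishes by assumption, or of the form $bab'$ with $a$ as above and $b,b'\in B_j$ (possibly equal to $1$). In the GNS representation of $\varphi$, with cyclic vector $\xi$, the hypothesis says that $q_j$ fixes every vector of $\pi(B_j)\xi$. So
\[
\varphi(\pi(bab'))=\langle q_j\pi(a)q_j\,\pi(b')\xi,\ \pi(b^*)\xi\rangle=0.
\]
This proves that $\varphi\circ\pi=\rho$. If $\pi(x)=0$, then $\|xy\Omega\|^2=\varphi(\pi(y^*x^*xy))=0$ for all $y\in B$. Since $\Omega$ is cyclic, $x=0$.
\end{proof}

\section{Selflessness for free products with a diffuse factor}\label{sec:diffuse}

We deduce Theorems \ref{thmA} and \ref{thmB} from the next statement, which does not need a trace. Its hypothesis is that of \cite[Theorem D]{KP}, for sequences and without amalgamation.

\begin{thm}\label{thm:weaklynull}
Let $(A,\rho)=(A_1,\rho_1)*(A_2,\rho_2)$ with $A_1\neq\bC$. Suppose that there are unitaries $v_k\in A_2$ such that
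\[
\rho_2(bv_k)\to0\quad\text{and}\quad\rho_2(v_k^*bv_k)\to\rho_2(b)\qquad\text{for all }b\in A_2.
\]
Then $(A,\rho)$ is selfless.
\end{thm}

\begin{proof}
Let $A$ act on its free product Hilbert space $H$, and put $p=P_1$. Since $p\leq P_2^\perp$, equation \eqref{eq:left} gives
\begin{equation}\label{eq:p}
p^\perp ap^\perp=\rho_1(a)p^\perp\quad(a\in A_1),\qquad pbp=\rho_2(b)p\quad(b\in A_2).
\end{equation}
We work in $D=\mathbb B(H)^\omega\supseteq A^\omega$. Let $v=(v_k)_k\in A^\omega$ and $q=vpv^*$. For $b\in A_2$, apply \eqref{eq:p} to $bv_k$ and $v_k^*bv_k$. In the limit we get $pbvp=0$ and $pv^*bvp=\rho_2(b)p$, that is,
\[
pbq=0\qquad\text{and}\qquad qbq=\rho_2(b)q.
\]
Taking $b=1$ gives $pq=0$, and taking adjoints gives $qbp=0$ for all $b\in A_2$. Hence
\[
(p+q)b(p+q)=\rho_2(b)(p+q)\qquad(b\in A_2).
\]
Together with the first identity in \eqref{eq:p} and its conjugate by $v$, this is condition \eqref{eq:pp} for $(B_1,B_2,B_3)=(A_1,A_2,A_1)$ and
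\[
\pi_1(a)=a,\quad\pi_2(b)=b,\quad\pi_3(a)=vav^*,\qquad(q_1,q_2,q_3)=(p,\,1-p-q,\,q).
\]
Theorem \ref{thmC}(i) yields a $*$-homomorphism $\pi$ on $A_1*A_2*A_1=A*A_1$. It is the identity on $A$, and its range lies in $A^\omega$.

The state $\varphi((T_k)_k)=\lim_{k\to\omega}\langle T_k\Omega,\Omega\rangle$ on $D$ extends $\rho^\omega$. Since $p$ vanishes on $A_2\Omega$, we have $(p+v_kpv_k^*)b\Omega=0$ for all $b\in A_2$ and all $k$. So Theorem \ref{thmC}(ii) applies with $j=2$, and $\pi$ is a state-preserving embedding.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
The trace $\tau$ extends to a faithful normal trace on $M$. As $M$ is diffuse, any maximal abelian subalgebra of $M$ is diffuse, and so contains a unitary $z$ with $\tau(z^k)=0$ for all $k\neq0$. By Kaplansky's density theorem, the unitaries of $A_2$ are strongly dense in those of $M$. Choose unitaries $v_k\in A_2$ with $\|v_k-z^k\|_2<1/k$. The powers of $z$ are orthonormal in $L^2(M,\tau)$, so Bessel's inequality gives
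\[
|\tau(bv_k)|\leq|\tau(bz^k)|+\|b\|/k\to0\qquad(b\in A_2).
\]
Since also $\tau(v_k^*bv_k)=\tau(b)$, Theorem \ref{thm:weaklynull} shows that $A_1*A_2$ is selfless.

It remains to see that $M$ is diffuse in the two listed cases. This is clear for a II$_1$ factor. Suppose that $M$ has a minimal projection, with central support $f$. Then $Mf$ is a finite type I factor, so it is a matrix algebra. The tracial ultrapower $\mathcal M$ of $M$ therefore satisfies $\mathcal Mf=Mf$. Thus $(M'\cap\mathcal M)f=\bC f$, and the central sequence algebra $M'\cap\mathcal M$ is not diffuse.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
We have $\mathcal S_n=\mathcal S_{n-1}*(C([-2,2]),\tau)$, where $\tau$ is given by the semicircle law. By the Riemann--Lebesgue lemma, Theorem \ref{thm:weaklynull} applies with $v_k(t)=e^{ikt}$. Strict comparison then follows from \cite[Theorem 3.1]{Ro}.
\end{proof}

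\section{Selflessness under Avitzour's condition}\label{sec:avitzour}

Theorem \ref{thmC} also applies to some free products of finite-dimensional algebras. Recall that $x$ lies in the \emph{centralizer} of a state $\rho$ if $\rho(xy)=\rho(yx)$ for all $y$.

\begin{thm}\label{thm:avitzour}
Let $(A,\rho)=(A_1,\rho_1)*(A_2,\rho_2)$. Suppose that $u\in A_1$ and $v,w\in A_2$ are unitaries, that $u$ and $v$ lie in the centralizers of $\rho_1$ and $\rho_2$ respectively, and that $\rho_1(u)=\rho_2(v)=\rho_2(w)=\rho_2(v^*w)=0$. Then $(A,\rho)$ is selfless.
\end{thm}

This is a variant of \cite[Theorem B]{HKR}, which assumes rapid decay but does not require $u$ to be in the centralizer. We make no claim when $u$ is outside the centralizer. Versions without rapid decay were obtained by Ozawa's method in \cite{FKOP,GKPT}. The combinatorial input is due to Avitzour \cite[Proposition 3.1]{Av}, and we include a proof. Let $W_j$ be the span of the alternating centered words that begin and end in $A_j$.

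\begin{lem}\label{lem:avitzour}
Let $g_k=(uv)^kuw$. If $x$ is an alternating centered word, then $g_k^*xg_k\in W_2$ for all large $k$.
\end{lem}

\begin{proof}
Read the indices of $A_r$ and $W_r$ modulo $2$. Let $t_r=u$ for odd $r$ and $t_r=v$ for even $r$. Put $\alpha_r(y)=t_r^*yt_r$ and
\[
X_r=W_r+\Span\{(t_{r+1}t_r)^j:j\in\bZ\setminus\{0\}\}.
\]
Then $\alpha_{r+1}$ maps $W_r$ into $W_{r+1}$ and $X_r$ into $X_{r+1}$. We claim that for every $r\geq0$ and every alternating centered word $x=x_1\cdots x_\ell$, we have $\alpha_s\cdots\alpha_{r+1}(x)\in X_s$ for all large $s$. We argue by induction on $\ell$, according to which end letters of $x$ come from $A_{r+1}$. Write $t=t_{r+1}$.

If neither does, then $x\in W_r$ and we are done. If both do and $\ell=1$, then $t^*xt\in W_{r+1}$ because $t$ is in the centralizer. If both do and $\ell\geq3$, then centering $t^*x_1$ and $x_\ell t$ writes $t^*xt$ as an element of $W_{r+1}$ plus a combination of shorter words, to which the inductive hypothesis applies.

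If only $x_1$ does, then $\ell$ is even and $t^*xt\in\bC\,x_2\cdots x_\ell t+W_{r+1}$. The word $x_2\cdots x_\ell t$ falls under the same case with $r+1$ in place of $r$. After $\ell$ steps we reach, modulo $W_{r+\ell}$, a multiple of $t_{r+1}\cdots t_{r+\ell}\in X_{r+\ell}$. The case in which only $x_\ell$ comes from $A_{r+1}$ follows by taking adjoints. This proves the claim.

Now take $r=0$ and $s=2k+1$. Since $w$ and $w^*v$ are centered, $w^*X_sw\subseteq W_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:avitzour}]
Let $p$, $D$ and $\varphi$ be as in the proof of Theorem \ref{thm:weaklynull}. Put $g=(g_k)_k\in A^\omega$ and $q=gpg^*$. Elements of $W_2$ map $L_1$ into $L_2$, so $pW_2p=0$. By Lemma \ref{lem:avitzour} and continuity, $qxq=\rho(x)q$ for all $x\in A$. In view of \eqref{eq:p}, condition \eqref{eq:pp} holds for $(B_1,B_2)=(A,A_1)$ and
\[
\pi_1(x)=x,\quad\pi_2(a)=gag^*,\qquad(q_1,q_2)=(1-q,\,q).
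\]
The space $g_kL_1$ lies in the closed span of the words of length greater than $2k$, so $g_kpg_k^*\to0$ strongly. Hence $\varphi(x^*qx)=0$ for all $x\in A$. Theorem \ref{thmC}, with $j=1$, gives a state-preserving embedding $A*A_1\to A^\omega$ that is the identity on $A$. Finally, $A_1\neq\bC$ because $\rho_1(u)=0$.
\end{proof}

\end{document}
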